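\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Kac--Moody groups over $\FF_2$ and $\FF_3$]{Finite presentability of $2$-spherical Kac--Moody groups over $\FF_2$ and $\FF_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

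\begin{abstract}
We determine which split Kac--Moody groups of $2$-spherical type over $\FF_2$ and $\FF_3$ are finitely presented. The answer is an explicit condition on the Dynkin diagram, and the same condition decides whether $U_+$ is finitely generated. When it fails, we use the action on the twin building to show that the Schur multiplier is not finitely generated. This settles the cases left open by a theorem of Abramenko and M\"uhlherr from 1997.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a generalized Cartan matrix with Weyl group $(W,S)$, and let $G$ be the simply connected split Kac--Moody group of type $A$ over $\FF_q$, as defined by Tits \cite{Ti87}. It is generated by \emph{root groups} $U_\alpha$, one for each real root $\alpha$. The positive ones generate a subgroup $U_+$. We assume that $A$ is \emph{$2$-spherical}, which means that the order $m_{st}$ of $st$ is finite for all $s,t\in S$.

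Abramenko and M\"uhlherr \cite{AM97} proved that $G$ is finitely presented if $q\geq 4$. Their argument needs the unipotent group of each rank $2$ subdiagram to be generated by its two simple root groups. This fails precisely when
\[ (m_{st},q)\in\{(4,2),\,(6,2),\,(6,3)\}, \]
and we then call the edge $\{s,t\}$ of the Dynkin diagram \emph{exceptional}. In the presence of such an edge both outcomes occur. Groups of $3$-spherical or affine type are still finitely presented (see \cite{Al16a,Al16b}). On the other hand, Abramenko \cite{Ab04} announced that $U_+$ is not finitely generated for certain hyperbolic types of rank $3$ over $\FF_2$. Bischof \cite{Bi25a,Bi25b} confirmed this for the type $(4,4,4)$, and showed that $G$ is not finitely presented in that case. The recent finiteness results of Marchionna \cite{Ma26} are proved under a thickness assumption which excludes $q\leq3$.

Here we decide the question for all diagrams. An edge is \emph{simple} if its label $m_{st}$ is $3$. Let $X$ be a set of neighbours of a vertex $v$. We say that $v$ \emph{has a tail over $X$} if there is a path $v=v_1,\dots,v_k$ of simple edges in $S\setminus X$ (possibly with $k=1$) such that the only other edges meeting this path are the edges from $v$ to $X$. We call $(A,q)$ \emph{admissible} if the following hold:
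\begin{enumerate}[label=(A\arabic*)]
\item If the ends of an exceptional edge $\{s,t\}$ have a common neighbour $r$, then $r$ is unique, $m_{rs}=m_{rt}=3$, and $r$ has a tail over $\{s,t\}$.
\item If $q=2$, $m_{st}=6$ and $\alpha_t$ is the long root of this edge, then $t$ has a tail over $\{s\}$.
\item If $\{s,t\}$ and $\{t,r\}$ are distinct exceptional edges, then both have label $4$ and no third exceptional edge meets them. Moreover, $t$ is the only common neighbour of $r$ and $s$, and $t$ has a tail over $\{r,s\}$.
\end{enumerate}
Our main result reads as follows (cf.\ Theorems \ref{thm:positive} and \ref{thm:negative}):

\begin{thmintro}\label{thm:main}
For every $2$-spherical $A$ and every finite field $\FF_q$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ is finitely presented.
\item $H_2(G,\ZZ)$ is finitely generated.
\item $U_+$ is finitely generated.
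\item The abelianization of $U_+$ is finite.
\item $(A,q)$ is admissible.
\end{enumerate}
\end{thmintro}

\begin{corintro}
Suppose that $A$ is $2$-spherical of rank $3$. Over $\FF_2$ the group $G$ is finitely presented if and only if $W$ is finite, affine or of type $(3,3,4)$. Over $\FF_3$ it is finitely presented if and only if $W$ is not of type $(2,6,6)$, $(3,4,6)$, $(4,4,6)$, $(3,6,6)$, $(4,6,6)$ or $(6,6,6)$.
\end{corintro}

\begin{rkintro}
The answer does not depend on $W$ and $q$ alone. Let $q=2$, and take the star with centre $t$, one edge of label $6$ and two simple edges. Then $G$ is finitely presented if $\alpha_t$ is short, and it is not if $\alpha_t$ is long. Also, a tail can fail arbitrarily far from its first vertex, so minimal non-admissible diagrams have unbounded rank.
\end{rkintro}

\begin{rkintro}
We make no claim about general RGD-systems, or about diagrams with a label $\infty$. For the latter see \cite{AG19}.
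\end{rkintro}

\subsection*{Strategy}

Our starting point is the idea behind Bischof's tree product theorem \cite{Bi25a}. In a residue of type $B_2$ over $\FF_2$, the simple root groups generate a subgroup of index $2$. By following projections onto residues in the twin building, he shows in type $(4,4,4)$ that the adjacent root groups do not repair this defect.

We record such a defect as a character of $U_+$, and we follow this character while the base chamber moves along a gallery. If $(A,q)$ is admissible, every defect is repaired after boundedly many steps. If not, some character survives along an infinite gallery, and then on a whole half-space. Two such characters, placed far apart, define compatible Heisenberg extensions of the finite stabilizers in $G$. We glue these along a complex of groups, which takes the place of the tree of groups in \cite{Bi25a}. In the resulting central extension of $G$ two distant commuting root groups no longer commute. A similar phenomenon underlies Steinberg's exceptional covers of finite Chevalley groups \cite{St81}.

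\subsection*{Overview}

Section \ref{sec:prelim} contains notation and some facts about roots. The admissible case is treated in Section \ref{sec:positive}. In Section \ref{sec:characters} we construct the characters, and in Section \ref{sec:extensions} we construct the central extensions and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Throughout, $A$ is $2$-spherical and $p$ is the characteristic of $\FF_q$. Our reference for buildings and root group data is \cite{AB08}.
\end{convention}

\subsection*{Roots}

Elements of $W$ are called \emph{chambers}. We write $d$ for the gallery distance and put $D(w):=\{s\in S\mid \ell(ws)<\ell(w)\}$. Let $\Phi$ be the set of real roots in the root lattice $Q$. We identify $\alpha\in\Phi$ with the half-space $\{w\mid w^{-1}\alpha>0\}$ and denote its reflection by $r_\alpha$. For $J\subseteq S$ we have the subgroup $W_J$ and the subsystem $\Phi_J$. A root $\delta$ \emph{cuts} a set of chambers if both $\delta$ and $-\delta$ meet that set.

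Each root also defines a vector in the geometric representation $V$ of $W$. We normalize its form by $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-c_{st}$, where $c_{st}:=2\cos(\pi/m_{st})$. Two roots are \emph{nested}, i.e.\ one contains the other, if and only if $(\alpha,\beta)\geq2$. They \emph{cross}, i.e.\ $\alpha$ cuts both $\beta$ and $-\beta$, if and only if $|(\alpha,\beta)|<2$. In this case $|(\alpha,\beta)|\in\{0,1,\sqrt2,\sqrt3\}$, and the roots in the span of $\alpha$ and $\beta$ are the roots cutting some residue of rank $2$. We call such a set $\Psi$ a \emph{rank $2$ subsystem}. For a chamber $x$, the set $\Psi_x:=\{\gamma\in\Psi\mid x\in\gamma\}$ is a positive system of $\Psi$.

The next lemma provides strongly separated walls in the sense of \cite{CS11}.

\begin{lemma}\label{lem:separated}
Suppose that $W$ is irreducible and neither finite nor affine, and let $g\in\Phi$.
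\begin{enumerate}[label=(\alph*)]
\item There is a root $h\subsetneq g$ such that no root cuts both $h$ and $-g$.
\item The root $g$ contains two disjoint roots.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{BH04}, $W$ is Zariski dense in the group of isometries of $V$ which fix the radical pointwise. So $\Phi$ is Zariski dense in the quadric $(v,v)=2$. The form has rank at least $3$, hence $\Phi$ is not covered by finitely many affine hyperplanes.

Let $h\subseteq g$ be a root and let $V_0\leq V$ be a subspace orthogonal to all roots cutting both $h$ and $-g$. Initially we take $h=g$ and $V_0=0$. If $V_0\neq V$, there is a root $\gamma\notin V_0$ with $c:=|(h,\gamma)|>2$. The span of $h$ and $\gamma$ contains roots $h=\beta_0\supsetneq\beta_1\supsetneq\cdots$ with $\beta_{i-1}+\beta_{i+1}=c\beta_i$. Fix $l$ with $2(2/c)^l<1$. A root $\delta$ cutting $\beta_{2l+1}$ and $-g$ crosses $\beta_0,\dots,\beta_{2l+1}$. The recursion gives $|(\delta,\beta_i)|<1$ for $i=l,l+1$, so both numbers vanish. Hence we may replace $(h,V_0)$ by $(\beta_{2l+1},V_0+\mathbb{R}\gamma)$. Eventually $V_0=V$, which proves (a).

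Let $\Psi$ be a rank $2$ subsystem containing $h$. No root of $\Psi$ cuts $-g$. So the images of $-g$ under the Weyl group of $\Psi$ are pairwise disjoint, and (b) follows.
\end{proof}

\subsection*{Commutation relations}

We write $U_\alpha=\{x_\alpha(a)\mid a\in\FF_q\}$. Let $H$ be the standard torus, and let $N$ be the usual extension of $W$ by $H$. For a chamber $x$ put $U_\pm(x):=\gen{U_{\pm\alpha}\mid x\in\alpha}$. By \cite{Ti86}, $U_+(x)$ is presented by its root groups and by the commutation relations for crossing and for nested pairs.

Let $\mu\subsetneq\nu$. All roots $\alpha=i\mu+j\nu$ with $i,j\geq1$ are real, and $\alpha^\vee$ is positive on $\mu$ and on $\nu$. Since $\gen{\alpha,\alpha^\vee}=2$, we get $i=j=1$. So $U_\mu$ and $U_\nu$ commute unless $\alpha=\mu+\nu\in\Phi$, and then (cf.\ \cite{Mo87,BP95})
\begin{equation}\label{eq:nested}
\gen{\mu,\alpha^\vee}=1,\quad \alpha+\mu\text{ is not a root},\quad [x_\mu(a),x_\nu(b)]=x_\alpha(\pm\gen{\alpha,\mu^\vee}ab).
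\end{equation}

Let $\Psi$ be a rank $2$ subsystem whose type is an exceptional edge. Let $\alpha$ and $\beta$ be the short and the long simple root of $\Psi_x$. The \emph{partners} of $\Psi_x$ are $\alpha+\beta$ and $2\alpha+\beta$ if $q=2$, and they are $\alpha+\beta$ and $3\alpha+\beta$ if $q=3$. Thus the partners of $\Phi^+_{\{s,t\}}$ are $t\alpha_s$ and $s\alpha_t$, except in the situation of (A2), where they are $t\alpha_s$ and $st\alpha_s$.

\begin{lemma}\label{lem:rank2}
Let $\Psi$ be a rank $2$ subsystem and $U:=\gen{U_\gamma\mid\gamma\in\Psi_x}$.
\begin{enumerate}[label=(\alph*)]
\item If $\Psi$ is not exceptional, then $U$ is generated by its simple root groups.
\item If $\Psi$ is exceptional, then $U$ is generated by its simple root groups and the root group of either partner. The assignment $x_\gamma(a)\mapsto a\chi(\gamma)$ defines a homomorphism $U\to\FF_p$ if and only if $\chi$ vanishes on the other non-simple roots and its values on the partners agree up to a prescribed sign.
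\end{enumerate}
\end{lemma}
\begin{proof}
This is well known (cf.\ \cite{Ho74}). As $U$ is a finite $p$-group, it suffices to compute its abelianization. In type $A_2$ the group $U_{\alpha+\beta}$ dies. In type $B_2$ the relations become $x_{\alpha+\beta}(ab)x_{2\alpha+\beta}(\pm a^2b)=1=x_{2\alpha+\beta}(2a)$. In type $G_2$ they become $x_{3\alpha+2\beta}(a)=x_{3\alpha+\beta}(3a)=x_{2\alpha+\beta}(2a)=1$ and $x_{\alpha+\beta}(ab)x_{2\alpha+\beta}(\pm a^2b)x_{3\alpha+\beta}(\pm a^3b)=1$.
\end{proof}

\section{Admissible diagrams}\label{sec:positive}

In this section $(A,q)$ is admissible.

\begin{lemma}\label{lem:tail}
Let $v=v_1,\dots,v_k$ be a tail over $X$. If $D(y)=\{v\}$ and $D(yv)\cap X=\emptyset$, then $y=v_j\cdots v_1$ for some $j\leq k$.
\end{lemma}
\begin{proof}
Write $y=zv_j\cdots v_1$ with $\ell(y)=\ell(z)+j$ and $j$ maximal. Suppose that $u\in D(z)$. Then $u\neq v_j,v_{j+1}$. If $u\in X$, then $u\in D(yv)$. If $u=v_i$ with $i<j$, then $v_{i+1}\in D(y)$. Otherwise $u$ commutes with $v_1,\dots,v_j$ and lies in $D(y)$. Each case is excluded, so $z=1$.
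\end{proof}

The \emph{depth} of a positive root $\alpha$ is $d(1,-\alpha)$. For a residue $R$ of rank $2$ let $w_R:=\operatorname{proj}_R1$, and let $U_R$ be generated by the root groups of the positive roots cutting $R$. For $n\geq2$ let $\Theta_n$ be the smallest set which contains the positive roots of depth less than $n$ and obeys the following rule: if $\ell(w_R)<n$ and $U_R$ is generated by groups $U_\gamma$ with $\gamma\in\Theta_n$ cutting $R$, then all positive roots cutting $R$ lie in $\Theta_n$. We call such a residue \emph{settled}.

\begin{proposition}\label{prop:settled}
If $n>|S|+1$, then $\Theta_n$ contains all roots of depth $n$.
\end{proposition}
\begin{proof}
A root of depth $n$ cuts a rank $2$ residue $R$ with $\ell(w_R)\leq n-2$. Suppose that such a residue $R$ is not settled. Let $\{s,t\}$ be its type and put $w:=w_R$. By Lemma \ref{lem:rank2} the edge $\{s,t\}$ is exceptional, $\ell(w)=n-2\geq|S|$, and neither partner lies in $\Theta_n$. The root $wt\alpha_s$ also cuts $wt\gen{s,v}$ for each $v\neq s$. This gives the following statement, and likewise with $s$ and $t$ interchanged:
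\begin{itemize}
\item[$(*)$] If $wt\alpha_s$ is a partner and $t\neq v\in D(wt)$, then $wt\gen{s,v}$ is not settled. In particular, $\{s,v\}$ is exceptional and $wtv$ is the shortest element of this residue.
\end{itemize}
We will show that $\ell(w)<|S|$, which is a contradiction.

Suppose first that $\{s,t\}$ meets no other exceptional edge. In the situation of (A2) we have $D(wt)=\{t\}$ by $(*)$, and Lemma \ref{lem:tail} applies to $wt$. Otherwise $D(wt)=\{t\}$ and $D(ws)=\{s\}$. So each element of $D(w)$ is adjacent to both $s$ and $t$, and $D(w)=\{r\}$ with $r$ as in (A1). If $s\in D(wr)$, then $ws$ ends in $srs=rsr$, which is impossible. Similarly $t\notin D(wr)$. Hence Lemma \ref{lem:tail} applies to $w$.

Now let $s,t,r$ be as in (A3). By $(*)$ we have $D(wt)=\{t\}$ and $D(ws)\subseteq\{s,r\}$. An element of $D(w)$ is therefore adjacent to $t$. It then commutes with $s$, so it equals $r$. Thus $D(w)=\{r\}$, and we write $w=yr$. By $(*)$ the residue $ys\gen{r,t}$ is not settled and has shortest element $ys$. The same argument for this residue gives $D(ys)=\{s\}$ and $D(yst)=\{t\}$. It follows that each element of $D(y)$ is adjacent to both $r$ and $s$, so $D(y)=\{t\}$. If $r\in D(yt)$, then $wt$ ends in $rtrt=trtr$, which is impossible. Similarly $s\notin D(yt)$. Lemma \ref{lem:tail} now gives $\ell(y)\leq|S|-2$.
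\end{proof}

We pass from generators to relations by an induction on the distance between walls, in the spirit of \cite{AM97,Al16a}.

\begin{theorem}\label{thm:positive}
If $(A,q)$ is admissible, then $U_+$ is finitely generated and $G$ is finitely presented.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:settled}, the root groups of depth at most $|S|+1$ generate $U_+$.

Let $F$ be the semidirect product of $N$ with the free product of all root groups. The group $N$ is finitely presented and has finitely many orbits on $\Phi$. The stabilizer of a root is finitely generated, because it acts properly and cocompactly on the corresponding wall of the Davis complex. So $F$ is finitely presented. By Tits' presentation, $G$ is the quotient of $F$ by the commutation relations and finitely many further relations. Let $\widehat G$ be obtained in the same way, but omitting the relations for pairs $\mu\subsetneq\alpha$ with $d(\mu,-\alpha)>|S|+1$. The remaining pairs form finitely many $W$-orbits, so $\widehat G$ is finitely presented.

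We prove by induction on $n=d(\mu,-\alpha)$ that the omitted relations hold in $\widehat G$. After conjugating, $1\in\mu$ and $\alpha$ has depth $n$. Call a positive root $\gamma$ \emph{correct} if the relation for $(\delta,\gamma)$ holds in $\widehat G$ for all positive $\delta\subsetneq\gamma$. Roots of depth less than $n$ are correct. By Proposition \ref{prop:settled} it suffices to show that the correct roots obey the rule defining $\Theta_n$.

So let $\ell(w_R)<n$, and suppose that $U_R$ is generated by correct root groups. Let $\Lambda$ be the set of positive roots not containing $w_R$, and let $Y\leq\widehat G$ be generated by their root groups. The relations for all pairs in $\Lambda$ hold by induction, so $Y$ embeds into $G$. Likewise we may regard $U_R$ as a subgroup of $\widehat G$. Let $\delta\in\Lambda$, and let $\gamma$ be a positive root cutting $R$. Then $\delta$ misses $R$, so it crosses $\gamma$ or is contained in $\gamma$, and all roots $i\delta+j\gamma$ with $i,j\geq1$ lie in $\Lambda$. Hence $U_\gamma$ normalizes $Y$ if $\gamma$ is correct. Therefore $U_R$ normalizes $Y$. For any positive $\gamma$ cutting $R$ and any positive $\delta\subsetneq\gamma$ we have $\delta\in\Lambda$. So $[x_\delta(a),x_\gamma(b)]$ lies in $Y$ and is determined by its image in $G$. Thus $\gamma$ is correct.
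\end{proof}

\section{Characters of $U_+$}\label{sec:characters}

From now on $q=p\in\{2,3\}$.

\subsection*{Closed sets of roots}

\begin{definition}
Let $\K$ be a non-empty set of roots containing the chamber $x$. We call $\K$ \emph{closed at $x$} if, whenever $\alpha\in\K$ is a non-simple root of some $\Psi_x$, it is a partner of $\Psi_x$ and the other partner lies in $\K$ as well. Joining partners makes $\K$ a graph.
\end{definition}

We first check that nested pairs impose no further condition on a character. A \emph{splitting} of a positive root $\alpha$ is a decomposition $\alpha=\mu+\nu$ into positive real roots such that $\gen{\mu,\alpha^\vee}=1$, the vector $\alpha+\mu$ is not a root, and $k:=\gen{\alpha,\mu^\vee}$ is prime to $p$. Since $\nu=-r_\alpha\mu$, this is symmetric in $\mu$ and $\nu$.

\begin{lemma}\label{lem:splitting}
If $\alpha$ has a splitting, then it has one with $k\leq3$.
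\end{lemma}
\begin{proof}
We use induction on the height and assume $k>3$. Call $s\in S$ a descent of $\alpha$ if $\gen{\alpha_s,\alpha^\vee}>0$. Suppose that some descent $s$ satisfies $\alpha_s\neq\mu,\nu$. Then $s\alpha$ has a splitting, hence one with $k\leq3$. That splitting does not involve $\alpha_s$, so its image under $s$ is as required.

We may therefore assume that $\mu=\alpha_s$ and that $s$ is the only descent. Let $t$ be a descent of $s\alpha$. As $k>3$, we have $\alpha\notin\Phi_{\{s,t\}}$. Write $\alpha=w\beta$, where neither $s$ nor $t$ is a descent of $\beta$ and $w\in\gen{s,t}$ is as short as possible. Then $2\leq\ell(w)<m_{st}$, so $\gamma:=-w^{-1}\mu$ is a non-simple positive root of $\Phi_{\{s,t\}}$. Since $\gen{\gamma,\beta^\vee}=-1$, we can write $\{s,t\}=\{u,v\}$ with
\[ \gamma=\alpha_u+j\alpha_v,\qquad \gen{\alpha_u,\beta^\vee}=-1,\qquad \gen{\alpha_v,\beta^\vee}=0. \]
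The word $w$ ends in $u$. So $\mu':=-w\alpha_u\neq\alpha_s$ is positive, and so is $\alpha-\mu'=-r_\alpha\mu'\notin\Phi_{\{s,t\}}$. The number $\gen{\alpha,\mu'^\vee}=-\gen{\beta,\alpha_u^\vee}$ divides $k=-\gen{\beta,\gamma^\vee}$. If $\alpha+\mu'=w(\beta-\alpha_u)$ were a root, then the $\alpha_v$-string through $\beta-\alpha_u$ would contain $\beta-\gamma=w^{-1}(\alpha+\mu)$, which is not a root. Hence $\mu'$ gives a splitting not involving $\alpha_s$, and the first case applies.
\end{proof}

\begin{proposition}\label{prop:character}
Let $\K$ be closed at $x$. If $p=3$, assume that $\K$ is a tree. Then there is a function $\chi:\Phi\to\FF_p$ with support $\K$ such that $x_\gamma(a)\mapsto a\chi(\gamma)$ defines a homomorphism $U_+(x)\to\FF_p$. The same $\chi$ works for every chamber $x'$ with $\Psi_{x'}=\Psi_x$ for all rank $2$ subsystems $\Psi$ meeting $\K$.
\end{proposition}
\begin{proof}
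By Lemma \ref{lem:rank2} we can choose $\chi$ so that the relations for crossing pairs are respected, both at $x$ and at $x'$. To treat nested pairs we may assume that the chamber in question is $1$. If the commutator in \eqref{eq:nested} is non-trivial, then $\alpha$ has a splitting. By Lemma \ref{lem:splitting} it has one inside a rank $2$ subsystem $\Psi$. Inspection of $B_2$ and $G_2$ shows that a partner has no splitting inside $\Psi$. So $\alpha$ is non-simple in $\Psi_1$ and is not a partner. Hence $\chi(\alpha)=0$.
\end{proof}

\subsection*{Escapes}

\begin{definition}
A root $\gamma$ is \emph{far} from $\K$ if $(\alpha,\gamma)\leq-2$ for all $\alpha\in\K$. An \emph{escape} consists of a set $\K$ closed at a chamber $x_0$ and an infinite minimal gallery $(x_0,x_1,\dots)$ such that every root containing $x_0$ but not all $x_i$ is far from $\K$.
\end{definition}

A root $\gamma\ni x_0$ is far if and only if $-\gamma\subseteq\alpha$ for all $\alpha\in\K$. An escape for a subdiagram $J$ is also one for $S$. Indeed, a positive combination of two positive roots lies in the span of $\Phi_J$ only if both roots do.

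\begin{convention}
In this subsection linear combinations are taken in $V$, and $[\alpha]_v$ is the coefficient of $\alpha_v$ in $\alpha$. Recall that the non-zero coefficients of a positive root are at least $1$. Unless we say otherwise, $x_0=1$ and the gallery is given by an infinite word $s_1s_2\cdots$. We then have to show that its roots $\gamma_i:=s_1\cdots s_{i-1}\alpha_{s_i}$ are positive and far.
\end{convention}

\begin{lemma}\label{lem:cycle}
Let $u_1,\dots,u_m$ be an induced cycle of the diagram and let $z$ be a word. If the roots of $zu_1\cdots u_{m-1}$ are positive and far, then so are those of $z(u_1\cdots u_m)^\infty$.
\end{lemma}
\begin{proof}
No braid move applies to $(u_1\cdots u_m)^\infty$, so this word is reduced. Its roots satisfy $(\gamma_1,\gamma_m)=-(\alpha_{u_1},u_2\cdots u_{m-1}\alpha_{u_m})\geq2$. By cyclic symmetry $\gamma_i\subseteq\gamma_{i+m-1}$ for all $i$.
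\end{proof}

Suppose that $v$ has no tail over $X$. Starting with $v_1=v$, we extend a path in $S\setminus X$ as long as its last vertex has exactly one new neighbour outside $X$, and this neighbour is attached by a simple edge and is not adjacent to $X$. We end with a path $v_1,\dots,v_k$ and one of the following \emph{failures}, where $u,u'$ are new neighbours of $v_k$:
\begin{enumerate}[label=(F\arabic*)]
\item $u$ is adjacent to $X$;
\item $u$ is not adjacent to $X$, and $m_{uv_k}\geq4$;
\item $u\neq u'$ are not adjacent to $X$, and both are attached by simple edges.
\end{enumerate}
In (F2) put $z_i:=v_i\cdots v_k\,u\,v_k\cdots v_i$, and in (F3) put $z_i:=v_i\cdots v_k\,uu'\,v_k\cdots v_i$. For $i\leq k$ all roots of $z_i$ have positive coefficient at $v_i$. Indeed, the coefficients are $1,\dots,1,c,c^2-1,\dots,c^2-1$ with $c=c_{uv_k}$ in the first case, and $1,\dots,1,1+c_{uu'},\dots,1+c_{uu'}$ in the second.

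\begin{lemma}\label{lem:triangle}
Suppose that (A1) fails for an edge $\{s,t\}$ with $(m_{st},q)\neq(6,2)$. Then there is an escape with $\K=\{s\alpha_t,t\alpha_s\}$.
\end{lemma}
\begin{proof}
The set $\K$ is closed at $1$, and $\alpha_r$ is far for each common neighbour $r$ of $s$ and $t$. Hence every positive root whose support contains $r$ and avoids $\{s,t\}$ is far. We apply Lemma \ref{lem:cycle} in each of the following cases.

If $m_{rs}\geq4$, take $(rst)^\infty$. Here $\gamma_2=\alpha_s+c_{rs}\alpha_r$ is far, because $(t\alpha_s,\alpha_s)\leq0$ and $(s\alpha_t,\gamma_2)=c_{st}-c_{rs}(c_{rt}+c_{st}c_{rs})\leq-2$. The case $m_{rt}\geq4$ is symmetric. If $r'$ is a second common neighbour, not adjacent to $r$, take $r(r'st)^\infty$. Here $(\alpha,\gamma_3)\leq2-4$ for $\alpha\in\K$.

In the remaining cases $r$ has no tail over $\{s,t\}$. In (F1), with $u$ adjacent to $s$ say, take $(v_1\cdots v_kus)^\infty$. In (F2) and (F3) take $z_1(str)^\infty$. The roots of $z_1$ are far, and $z_1\alpha_s$ is far because it is the sum of $\alpha_s$ and two of these roots. As $z_1$ ends in $r$, Lemma \ref{lem:cycle} applies to the cycle $r,s,t$.
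\end{proof}

\begin{lemma}\label{lem:plane}
Let $\{s,t\}$ and $\{t,r\}$ be exceptional, with $m_{st}=6$ and $m_{rs}=2$. Then there is an escape. If $q=3$, we can take for $\K$ a path of three linearly independent roots, conjugate under $\gen{r,s,t}$ to $\alpha_s,\alpha_t,\alpha_r$.
\end{lemma}
\begin{proof}
We work in the hyperbolic plane tiled by $\gen{r,s,t}$. By a \emph{vertex} we mean a point lying on $m\in\{4,6\}$ walls. Hyperbolic trigonometry gives the following distances between consecutive vertices on a wall (all decimals are rounded):
\[
\begin{array}{c|ccc}
 & \text{wall of type }s&\text{type }t&\text{type }r\\ \hline
m_{tr}=4&2\operatorname{arcosh}\sqrt2=1.76&\operatorname{arcosh}\sqrt3=1.15&2\operatorname{arcosh}\sqrt{3/2}=1.32\\
m_{tr}=6&2\operatorname{arcosh}\sqrt3=2.29&\operatorname{arcosh}3=1.76&2\operatorname{arcosh}\sqrt3=2.29
\end{array}
\]
Let $\xi$ be an ideal point. Suppose that a wall makes the angle $\theta\leq90^\circ$ with the ray from one of its vertices to $\xi$. Then this vertex has distance $\rho=\log\cot(\theta/2)$ from the foot of $\xi$ on the wall. Seen from $\xi$, the wall is non-simple at this vertex if $\theta>180^\circ/m$, and simple if $\theta<180^\circ/m$. The threshold is $\rho=1.32$ for $m=6$ and $\rho=0.88$ for $m=4$. The angles of two partners add up to $135^\circ$, $120^\circ$ or $90^\circ$ for $(m,q)=(4,2)$, $(6,2)$ or $(6,3)$, respectively. Up to interchanging $r$ and $s$ there are four cases.
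\begin{enumerate}[label=(\roman*)]
\item $q=3$. Take $\xi$ on the perpendicular bisector of two consecutive vertices on a wall of type $t$. At both vertices $\rho=0.88$ and $\theta=45^\circ$. The two partners also have $\rho=0.88$, so their other vertices have $\rho\geq1.41$.
\item $q=2$, and either $m_{tr}=4$ and $\alpha_s$ is short, or $m_{tr}=6$ and $\alpha_t$ is short in both edges. Choose $\xi$ as in (i), for a wall of type $s$ or $t$, respectively. The two partners have $\theta=75^\circ$ and $\rho=0.26$, so their other vertices have $\rho\geq1.49$.
\item $q=2$, $m_{tr}=6$ and $\alpha_s$ is short. Choose $\xi$ so that two walls of type $s$ through a vertex have $\theta=60^\circ$, that is, $\rho=0.55$. Their other vertices have $\rho\geq1.74$.
\item $q=2$, $m_{tr}=4$ and $\alpha_s$ is long. Choose $\xi$ as in (iii), for two walls of type $t$ through a vertex with $m=6$. Each of them has a vertex with $m=4$, $\rho=0.60$ and $\theta=57.7^\circ$, and its remaining vertices have $\rho\geq1.69$. The partner at that vertex is of type $r$, with $\theta=77.3^\circ$ and $\rho=0.22$. Its other vertices have $m=4$ and $\rho\geq1.09$.
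\end{enumerate}
Let $\K$ consist of the walls just listed, oriented towards $\xi$. None of their vertices is at the threshold, and the angles tend to $0$ along each wall, uniformly for viewpoints near $\xi$. So $\K$ is closed at all chambers near $\xi$. Only finitely many walls crossing a member of $\K$ come near $\xi$, and only finitely many walls separate a given chamber from a wall of $\K$. Hence a minimal gallery converging to $\xi$ gives an escape after we drop an initial segment.
\end{proof}

\begin{lemma}\label{lem:C2}
Let $q=2$, $m_{st}=m_{tr}=4$ and $m_{rs}=2$. Suppose that $t$ has no tail over $\{r,s\}$, or that $r$ and $s$ have a second common neighbour, or that $r$ lies on a second edge of label $4$. Then there is an escape.
\end{lemma}
\begin{proof}
Put $T:=\{r,s,t\}$. The walls of $W_T$ are the lines $x=n$, $y=n$ and $x\pm y=n$ with $n\in\ZZ$. The walls of $s,t,r$ are $x=y$, $y=0$ and $x+y=1$. Let $\K$ be the set of positive roots whose walls miss the square $[0,1]^2$. At a corner of the square no wall belongs to $\K$, and at every other lattice point both non-simple walls do. So $\K$ is closed at $1$. With $\delta:=\alpha_s+\sqrt2\alpha_t+\alpha_r$ we have
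\[ \K=\{n\delta\pm\alpha_s,\ n\delta\pm\alpha_r\mid n\geq2\}\cup\{\sqrt2n\delta+w\alpha_t\mid n\geq1,\ w\in\gen{r,s}\}. \]
Thus $\K$ is $\gen{r,s}$-invariant, and each $\alpha\in\K$ satisfies $[\alpha]_t\geq2\sqrt2$ and $[\alpha]_s+[\alpha]_r\geq2\sqrt2$. Note also that $(\alpha,\gamma)\leq2$ for all $\gamma\in\Phi_T$.

\emph{The vertex $t$ has no tail.} A positive root is far if its support avoids $T$ and contains a neighbour of $t$. In (F1), with $u$ adjacent to $s$ say, take $(v_2\cdots v_kust)^\infty$. The first $k$ roots are far, and $(\alpha,\gamma_{k+1})\leq(\alpha,\alpha_s)-[\alpha]_s-[\alpha]_t\leq-[\alpha]_t$. So Lemma \ref{lem:cycle} applies. In (F2) and (F3) the roots of $z_2$ are far, where $z_2$ means $u$ or $uu'$ if $k=1$. The element $z_2$ fixes $\alpha_r$ and $\alpha_s$, and $z_2\alpha_t=\alpha_t+\eta$ with $(\alpha,\eta)\leq-2[\alpha]_t\leq-4$. So $z_2\gamma$ is far for each $\gamma\in\Phi_T^+$ with $[\gamma]_t>0$. We continue $z_2$ by an infinite minimal gallery of $W_T$ inside $\alpha_r\cap\alpha_s$.

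We may now assume that $t$ has a tail. Then no neighbour $u\notin T$ of $r$ or $s$ is adjacent to $t$.

\emph{A second common neighbour $u$.} Take $(ustr)^\infty$. We have $(\alpha,\gamma_1)\leq-2\sqrt2$ and $(\alpha,\gamma_2)\leq-[s\alpha]_s-[s\alpha]_r\leq-2\sqrt2$. For $\gamma_3=s\alpha_t+\sqrt2c_{su}\alpha_u$ we get $(\alpha,\gamma_3)\leq2-4$. So Lemma \ref{lem:cycle} applies.

\emph{An induced path $s,t,r,u$ with $m_{ru}=4$.} The only member of $\K$ crossing $\alpha_u$ is $\alpha^*:=2\delta-\alpha_r=tst\alpha_r$. Put $\beta:=\alpha_u+\sqrt2\alpha^*=tstr\alpha_u$. Seen from the chamber $u$, the roots $\alpha^*$ and $\beta$ are the partners in the subsystem $\Psi$ which they span. The walls separating $1$ from $r_\beta$ are among those of $\beta$, $\alpha^*$, $\alpha_t$, $t\alpha_s$, $ts\alpha_t$ and their images under $r_\beta$. The last three roots have inner products $2,2\sqrt2,2$ with $\beta$. So $\beta$ is non-simple only in $\Psi$ when seen from $1$. The same holds when seen from $u$, because $u\beta=\beta$. Hence $\K\cup\{\beta\}$ is closed at $x_0:=u$.

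Take the image under $u$ of the minimal gallery of $W_T$ which runs up the strip $0<x-y<1$. Its roots are $u\gamma$, where $\gamma$ is one of $x<n$, $y<n$, $x+y<n$ with $n\geq1$. In particular $[\gamma]_r\geq1$. For $\alpha\in\K$ we have $(\alpha,u\gamma)=(\alpha,\gamma)-2[\alpha]_r[\gamma]_r$. Either $[\alpha]_r\geq2$, or $\alpha$ is one of $x>-1$, $y>-1$, $x+y>-1$, in which case $[\alpha]_r\geq1$ and $(\alpha,\gamma)\leq0$. Finally, $(\beta,u\gamma)=(\beta,\gamma)\leq\sqrt2(\alpha^*,\gamma)\leq-2$. So all $u\gamma$ are far.
\end{proof}

\begin{lemma}\label{lem:G2}
If (A2) fails, then there is an escape.
\end{lemma}
\begin{proof}
Let $t=v_1,\dots,v_k$ be the path leading to a failure, and put $T:=\{s,v_1,\dots,v_k\}$. Define $e_1:=\alpha_s$ and $e_{i+1}:=e_i+\sqrt3\alpha_{v_i}$. Then $(e_i,e_j)=-1$ for $i\neq j$, and $v_i$ interchanges $e_i$ and $e_{i+1}$. So $W_T\alpha_s$ is the root system with simple roots $e_1,\dots,e_{k+1}$. Let $\K_T$ be the set of its positive roots $\alpha=\sum m_ie_i$ with $m_{k+1}\geq1$.

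Since $s$ is not conjugate in $W_T$ to any $v_i$, the set $W_T\alpha_s\cap\Phi^+$ is closed at $1$. The same holds for $T\setminus\{v_k\}$. The difference of these two sets is $\K_T$, so it is closed at $1$. We have
\[ [\alpha]_s=\sum m_i,\qquad [\alpha]_{v_i}=\sqrt3\sum_{j>i}m_j,\qquad (\alpha,\alpha_{v_i})=\sqrt3(m_{i+1}-m_i). \]

\emph{Case (F1).} Take $\K_T$ and $(usv_1\cdots v_k)^\infty$. The root $\gamma_1=\alpha_u$ is far. Put $M:=\sum_{i\geq2}m_i$. Then $m_1\leq M$, because $s\alpha$ is positive. Hence $(\alpha,\gamma_2)\leq m_1-2M-\sqrt3\leq-2$. For $1\leq j<k$ we have $\gamma_{j+2}=\sqrt3\gamma_2+\alpha_{v_1}+\dots+\alpha_{v_j}$, so $(\alpha,\gamma_{j+2})\leq\sqrt3(m_{j+1}-2M-\sqrt3)\leq-2$. Now Lemma \ref{lem:cycle} applies.

\emph{Case (F3) with $u,u'$ adjacent.} Take $\K_{T\cup\{u\}}$ and $(u'v_ku)^\infty$. We have $(\alpha,\alpha_{u'})\leq-\sqrt3(m_{k+1}+2)$ and $(\alpha,\alpha_{v_k})\leq\sqrt3m_{k+1}$. So $\gamma_1$ and $\gamma_2$ are far, and Lemma \ref{lem:cycle} applies.

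\emph{Case (F2) with label $6$.} For $k=1$ we use Lemma \ref{lem:plane}. For $k\geq2$ put $a:=v_{k-1}$ and $b:=v_k$, so that $\{a,b,u\}$ is affine. A positive root $(i,j,l):=i\alpha_a+j\alpha_b+l\alpha_u$ is far from $\K_T$ if $j\geq i$ and $3l-\sqrt3j\geq2$. These conditions persist when we add a positive multiple of the null vector $(1,2,\sqrt3)$. They hold for
\[ (0,0,1),\quad(0,1,\sqrt3),\quad(1,1,\sqrt3),\quad(0,\sqrt3,2),\quad(\sqrt3,\sqrt3,2). \]
Take the minimal gallery along the wall of $\alpha_a$ which starts with $ubaububu$. The five listed roots are $\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_8$, the first ones in each of the five parallel classes which it crosses. So all its roots are far.

\emph{Case (F2) with label $4$, and (F3) with $u,u'$ not adjacent.} Here $v_1,\dots,v_k$ together with $u$, or with $u$ and $u'$, form a diagram $Y$ of type $B_n$ or $D_n$. Choose orthogonal vectors $o,f_1,\dots,f_n$ with $(o,o)=-1$ and $(f_i,f_i)=1$ such that $\alpha_s=o+\sqrt3f_1$ and the simple roots of $Y$ are the $f_{i+1}-f_i$ together with $-\sqrt2f_n$ or $-f_{n-1}-f_n$. Put $f_{-i}:=-f_i$ and $e_i:=o+\sqrt3f_i$ for $1\leq|i|\leq n$. These roots bound a cube.

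A \emph{corner} is a set $P$ consisting of $-1$ and one of $\pm i$ for each $2\leq i\leq n$. Let $\Phi_P$ be the set of roots in the span of $\{e_i\mid i\in P\}$. There are $y_P\in W_Y$ and a path $T'$, consisting of $s$ and a subdiagram $A_{n-1}$ of $Y$, such that $y_P\Phi_{T'}^+=\Phi_P\cap\Phi^+$. The set $\K_P:=y_P\K_{T'}$ is closed at $y_P$. As all $e_{-1}-e_i$ with $i\neq-1$ are positive, $\K_P$ consists of the positive roots $\sum_{i\in P}m_ie_i$ of $y_PW_{T'}\alpha_s$ with $m_{-1}\geq1$. Let $\K$ be the union of all $\K_P$. Some linear form vanishes on the $e_i$ with $i\in P$ and is positive on the others. Hence $\K\cap\Phi_P=\K_P$.

We claim that $\K$ is closed at $1$. Let $\alpha\in\K_P$ be non-simple in $\Psi_1$. It suffices to find a corner $P'$ with $\Psi\subseteq\Phi_{P'}$. If $\alpha$ is non-simple in $\Psi_{y_P}$, we take $P'=P$. Otherwise some $\lambda\in\Psi$ with $(\alpha,\lambda)\neq0$ separates $1$ from $y_P$. Then $\lambda\in\Phi_Y\setminus\Phi_P$, so $\pm\lambda$ is $f_i+f_j$ or $\sqrt2f_i$ with $i,j\in P$. Accordingly $|(\alpha,\lambda)|$ is $\sqrt3(m_i+m_j)$ or $\sqrt6m_i$. This number is less than $2$. So the first alternative holds, say with $m_j=0$. Replacing $j$ by $-j$ gives the required corner $P'$.

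Let $z\in W_Y$ be the shortest element with $zf_1=-f_1$, and take $(sz)^\infty$. The roots of $z$ are of the form $\lambda=f_j-f_1$ with $|j|\geq2$, or $\lambda=-\sqrt2f_1$. So the roots of $sz$ are $e_1$ and the $s\lambda$, which equal $\lambda+\sqrt3e_1$ or $\lambda+\sqrt6e_1$, respectively. They are all far, because $(\alpha,e_1)=-3m_{-1}-\sum m_i$. In particular, each of these roots $\gamma$ satisfies $-\gamma\subseteq e_{-1}$. Since $sze_{-1}=-e_1$, induction gives $-(sz)^j\gamma\subseteq-e_1$ for all $j\geq1$. Hence all later roots are positive and far.
\end{proof}

\subsection*{From galleries to half-spaces}

\begin{proposition}\label{prop:halfspace}
Suppose that $W$ is irreducible and neither finite nor affine, and let $(\K,(x_n))$ be an escape. Then there is a root $h$, contained in all $\alpha\in\K$, such that no wall crossing a member of $\K$ separates $x_0$ from a chamber of $h$.
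\end{proposition}
\begin{proof}
Along a subsequence of indices $n$, the galleries $x_n^{-1}(x_n,x_{n-1},\dots,x_0)$ converge to an infinite minimal gallery starting at $1$. Let $\theta_1,\theta_2,\dots$ be the positive roots which it crosses. For fixed $j$ and large $n$ in the subsequence, we have $x_n\theta_j\subseteq\alpha$ for all $\alpha\in\K$.

Suppose that $(\alpha_s,\theta_j)$ is bounded for each $s\in S$. Then a limit of rescaled $\theta_j$ is a non-zero vector in the radical with non-negative coefficients, which forces $W$ to be affine. So after thinning out the $\theta_j$ there is a root $g$ with $(g,\theta_j)\to\infty$. Any such $g$ lies in $\theta_j$ for large $j$, since it contains only finitely many positive roots. Consider all triples $(g,h,y)$ with $g$ as above, $h\subseteq g$ as in Lemma \ref{lem:separated}(a), and $y\in h$. Choose one with $\ell(y)$ minimal. For large $n$ we have $x_nh\subseteq x_ng\subseteq\alpha$ for all $\alpha\in\K$. We claim that one of the roots $x_nh$ is as required.

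Otherwise, for each large $n$ there is a root $\delta_n\ni x_0$ which crosses a member of $\K$ and does not contain $x_nh$. It contains $x_n$, since it is not far. It cuts $-x_ng$, so it does not cut $x_nh$. Hence $x_n^{-1}\delta_n$ separates $1$ from $y$. We may therefore assume that $x_n^{-1}\delta_n=\delta$ is constant. Then $\delta$ cuts every $-\theta_j$. It also cuts $\theta_j$ for large $j$, because then $1,y\in\theta_j$. So $(\delta,\theta_j)$ is bounded, and $(r_\delta g,r_\delta h,r_\delta y)$ is another triple of the same kind. This contradicts the choice of $y$, as $\ell(r_\delta y)<\ell(y)$.
\end{proof}

The group $N$ permutes the root groups, and hence it acts on functions $\Phi\to\FF_p$, which we regard as families of characters of the root groups.

\begin{theorem}\label{thm:stable}
Suppose that the diagram is connected and that $(A,q)$ is not admissible. Then there are a non-zero function $\chi:\Phi\to\FF_p$ with support $\K$ and a root $h$ such that the following hold:
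\begin{enumerate}[label=(\alph*)]
\item Each $\alpha\in\K$ contains $h$, and $\chi$ defines a homomorphism $U_+(x)\to\FF_p$ for each $x\in h$.
\item All roots in $\K$ define the same character $\epsilon:H\to\FF_p^\times$.
\item If $v\in W$ satisfies $v\K\cap\K\neq\emptyset$ and $vh\cap h\neq\emptyset$, then $v\K=\K$. If moreover $p=3$, then $v=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Spherical and affine diagrams are admissible, so $W$ is neither finite nor affine. There is an escape: if (A2) fails we use Lemma \ref{lem:G2}, and if (A2) holds and (A1) fails we use Lemma \ref{lem:triangle}. If only (A3) fails, then $m_{rs}=2$ in that condition, and we use Lemma \ref{lem:plane} or Lemma \ref{lem:C2}. We may replace $\K$ by one of its connected components. Now (a) follows from Propositions \ref{prop:character} and \ref{prop:halfspace}. For (b), note that $H=1$ if $p=2$, and that partners are congruent modulo $2Q$ if $p=3$.

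Let $v$ be as in (c), and let $x\in h\cap vh$. Both $\K$ and $v\K$ are closed and connected at $x$, so they coincide. Let $p=3$. Then $\K$ spans the same space as $\Phi_J$, where $J$ is a connected subdiagram with a label $6$, and the members of $\K$ are pairwise non-conjugate under $W_J$. So $v$ normalizes $W_J$. No connected spherical diagram properly contains $J$. By Deodhar's description of normalizers \cite[Section 5]{De82}, this gives $v=v_1v_2$ with $v_1\in W_J$ and $v_2\in W_{J^\perp}$, where $J^\perp$ is the set of vertices outside $J$ and not adjacent to $J$. The element $v_1$ fixes each member of $\K$, so $v_1=1$. The walls of $W_{J^\perp}$ cross the members of $\K$, so they do not cut $h$. Hence $v_2=1$.
\end{proof}

\section{Central extensions}\label{sec:extensions}

In this section $\chi$, $\K$, $h$ and $\epsilon$ are as in Theorem \ref{thm:stable}.

\subsection*{Pairs of characters}

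Fix a root $h_0\subseteq h$ such that each spherical residue meeting $h_0$ lies in $h$. By Lemma \ref{lem:separated} there are disjoint roots $h_1,h_2\subseteq h_0$ at arbitrarily large distance from $-h_0$. Each positive power of $r_{h_1}r_{h_2}$ maps $-h_0$ into $h_1$. Let $w$ be such a power which acts trivially on $Q/2Q$.

We transport $\chi$ by a lift of $w$ and by the Chevalley involution. This gives a function $\chi'$ with support $\K':=-w\K$. It defines a homomorphism $U_-(y)\to\FF_p$ for each $y\in wh$, and the roots in $\K'$ define the character $\epsilon^{-1}$ of $H$. For $\alpha\in\K$ and $\beta\in\K'$ we have
\begin{equation}\label{eq:position}
\beta\subseteq h_1\subseteq h_0\subseteq\alpha\qquad\text{and}\qquad-\alpha\subseteq wh_0.
\end{equation}
Let $\mathcal{B}$ be the $N$-orbit of the function $\chi\otimes\chi'$ on $\Phi\times\Phi$.

\begin{lemma}\label{lem:disjoint}
Distinct elements of $\mathcal{B}$ have disjoint supports.
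\end{lemma}
\begin{proof}
Let $n\in N$ have image $v\in W$, and let $(\alpha,\beta)$ lie in both $\K\times\K'$ and $v\K\times v\K'$. By \eqref{eq:position} we have $\beta\subseteq h\cap vh$ and $-\alpha\subseteq wh\cap vwh$. So Theorem \ref{thm:stable}(c) applies to $v$ and to $w^{-1}vw$. If $p=2$, then $n$ preserves both supports and hence fixes $\chi\otimes\chi'$. If $p=3$, then $n\in H$, and $H$ fixes $\chi\otimes\chi'$.
\end{proof}

\subsection*{Cocycles on finite subgroups}

We identify both halves of the standard twin apartment with $W$, so that opposite chambers correspond to each other. Let $\mathcal{P}$ be the poset of pairs $\sigma=(X,Y)$ of spherical residues of $W$. We view $X$ in the positive half and $Y$ in the negative half. The stabilizer $G_\sigma$ is finite, and it is generated by $H$ and the $U_\gamma$ with $\gamma\cap X\neq\emptyset\neq(-\gamma)\cap Y$. It has a Levi decomposition $G_\sigma=U_\sigma\rtimes L_\sigma$ (see \cite[Section 3]{CM06}). Here $L_\sigma$ is generated by $H$ and the $U_\gamma$ with $\gamma$ cutting both $X$ and $Y$, and $U_\sigma$ is generated by the remaining root groups.

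\begin{lemma}\label{lem:cocycles}
There are normalized $2$-cocycles $\omega_\sigma:G_\sigma\times G_\sigma\to\FF_p$, for $\sigma\in\mathcal{P}$, with the following properties:
\begin{enumerate}[label=(\alph*)]
\item They are compatible with the inclusions $G_\sigma\leq G_\tau$ for $\sigma\subseteq\tau$ and with conjugation by $N$.
\item $\omega_\sigma$ vanishes if one of its arguments lies in $N$.
\item $\omega_\sigma(x_\alpha(1),x_\beta(1))=\sum_{b\in\mathcal{B}}b(\alpha,\beta)$ for all roots $\alpha,\beta$ of $G_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\in\FF_p^\times$ act on $\FF_p^2$ by $\operatorname{diag}(e,e^{-1})$, and put $E:=\FF_p^2\rtimes\FF_p^\times$. Then $\kappa\big((a,a';e),(c,c';f)\big):=ae^{-1}c'$ is a $2$-cocycle on $E$.

Call $b\in\mathcal{B}$ \emph{present} at $\sigma$ if its support contains a pair of roots of $G_\sigma$. Suppose that $b=\chi\otimes\chi'$ is present. By \eqref{eq:position} we have $X\subseteq h$ and $Y\subseteq wh$. In particular, $\chi$ and $\chi'$ vanish on the roots of $L_\sigma$. For $y\in Y$ let $x$ be the chamber of $X$ opposite to $\operatorname{proj}_Xy$. Then $U_+(x)$ contains $U_\sigma$, and it contains $U_\gamma$ for each root $\gamma$ of $L_\sigma$ with $y\notin\gamma$. Letting $y$ vary, we see that $\chi$ defines a non-zero homomorphism $U_\sigma\to\FF_p$ which is invariant under all root groups of $L_\sigma$. By symmetry the same is true of $\chi'$. Hence there is a homomorphism $\pi_b:G_\sigma\to E$ with
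\[ \pi_b(x_\gamma(a))=(a\chi(\gamma),a\chi'(\gamma);1),\qquad \pi_b(g)=(0,0;\epsilon(g))\quad(g\in H). \]
The cocycle $\pi_b^*\kappa$ depends only on $b$ and not on its factorization. The same construction applies to each element of $\mathcal{B}$ which is present. Let $\omega_\sigma$ be the sum of these cocycles. It is finite by Lemma \ref{lem:disjoint}.

The formulas for $\pi_b$ do not depend on $\sigma$ and are $N$-equivariant. If $b$ is present at $\tau$ but not at $\sigma\subseteq\tau$, then one of the first two coordinates of $\pi_b$ vanishes on $G_\sigma$, and so does $\pi_b^*\kappa$. This proves (a). Part (b) follows from $N\cap G_\sigma\leq L_\sigma$, and (c) holds by construction.
\end{proof}

\begin{proposition}\label{prop:extension}
There is a central extension of $G$ by $\FF_p$ whose restriction to each $G_\sigma$ is the extension defined by $\omega_\sigma$.
\end{proposition}
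\begin{proof}
Let $Z$ be the product of the Davis realizations of the two halves of the twin building. It is a CAT(0) complex, and it is the geometric realization of the poset of pairs of spherical residues. By the Birkhoff decomposition, the quotient of this poset by $G$ equals the quotient of $\mathcal{P}$ by $N$. So $G$ is the fundamental group of a complex of groups over $N\backslash\mathcal{P}$ in which the local groups are groups $G_\sigma$, the monomorphisms $\psi_a$ are conjugations by elements of $N$, and the twisting elements $g_{a,b}$ lie in $N$ (see \cite[Chapter III.$\mathcal{C}$]{BH99}).

Replace $G_\sigma$ by the group $\widetilde G_\sigma=G_\sigma\times\FF_p$ with multiplication twisted by $\omega_\sigma$. Replace $\psi_a$ by $\psi_a\times\mathrm{id}$ and $g_{a,b}$ by $(g_{a,b},0)$. By Lemma \ref{lem:cocycles}(a) and (b), this is again a complex of groups. Its local developments are those of the original one, so it is non-positively curved. Non-positively curved complexes of groups are developable \cite[Theorem III.$\mathcal{C}$.4.17]{BH99}. Hence the groups $\widetilde G_\sigma$ embed into its fundamental group $\widetilde G$. The standard presentation of $\widetilde G$ shows that the copies of $\FF_p$ are identified to one central subgroup, with quotient $G$.
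\end{proof}

\subsection*{Proof of the main result}

\begin{theorem}\label{thm:negative}
Suppose that the diagram is connected and that $(A,q)$ is not admissible. Then $\operatorname{Hom}(U_+,\FF_p)$ and $H_2(G,\ZZ)\otimes\FF_p$ are infinite.
\end{theorem}
\begin{proof}
Let $x\in h$. Conjugating $\chi$ from $U_+(x)$ to $U_+$ gives a non-zero homomorphism which vanishes on all root groups of depth less than $d(x,-h)$. This distance is unbounded, so the first claim follows.

Fix $\alpha\in\K$. For $w$ as above put $\beta:=-w\alpha\subsetneq\alpha$. The sum $\alpha+\beta$ lies in $2Q$, so it is not a real root. Hence $x_\alpha(1)$ and $x_\beta(1)$ commute, and they define a class $c_w\in H_2(G,\ZZ)$. The extension in Proposition \ref{prop:extension} defines a homomorphism $\varphi_w:H_2(G,\ZZ)\to\FF_p$. On the class of a commuting pair, its value is the commutator of two lifts. We compute this commutator in $\widetilde G_\sigma$, where $\sigma=(\{x\},\{y\})$ with $x\in\beta$ and $y\notin\alpha$.

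Each pair $(\mu,\nu)$ in the support of an element of $\mathcal{B}$ satisfies $\nu\subsetneq\mu$ and $d(\nu,-\mu)\geq d(h_1,-h_0)$. So Lemmas \ref{lem:disjoint} and \ref{lem:cocycles}(c) give $\varphi_w(c_w)\neq0$. They also give $\varphi_{w'}(c_w)=0$ if $w'$ is constructed from a root $h_1$ with $d(h_1,-h_0)>d(\beta,-\alpha)$. We can thus choose $w_1,w_2,\dots$ such that the matrix $(\varphi_{w_i}(c_{w_j}))$ is triangular with non-zero diagonal. The classes $c_{w_j}$ are then linearly independent modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups $G$ and $U_+$ are the direct products of the corresponding groups for the components of the diagram. Each of the five conditions holds if and only if it holds for all components, so we may assume that the diagram is connected. By Theorem \ref{thm:positive}, (v) implies (i) and (iii). Clearly (i) implies (ii). Since $U_+$ is generated by elements of finite order, (iii) implies (iv). If (v) fails, then $q\in\{2,3\}$, and Theorem \ref{thm:negative} shows that (ii) and (iv) both fail.
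\end{proof}

\end{document}
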